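\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dB}{\,dv_B}
\newcommand{\MG}{\mathcal{M}^k_G}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[Generic spectrum by rescaling the fiber]{Generic spectrum of warped products and $G$--manifolds by rescaling the fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Marrocos and Gomes: if a compact homogeneous space $G/K$ has an invariant metric with irreducible Laplace eigenspaces, then a generic invariant metric on $B\times G/K$ has the same property. Their splitting theorem and their density theorem for warping functions are proved along the way. We split only the eigenvalues of the weighted Laplacian of the base. Multiplying the warping function by a constant then removes all the other accidental multiplicities at once. Beyond standard elliptic theory, the only tool is the Rellich--Kato theorem.
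\end{abstract}
\maketitle

\section{Introduction}

Multiple eigenvalues of the Laplacian on a closed manifold are exceptional. Albert~\cite{Albert} and Uhlenbeck~\cite{Uhlenbeck} showed that they disappear when a generic potential is added, and Uhlenbeck showed that in dimension at least two they also disappear for a generic metric. A compact group $G$ of isometries changes the picture, because it acts on every eigenspace. The natural question becomes:

\emph{Are the eigenspaces of a generic $G$--invariant metric irreducible representations of $G$?}

Zelditch~\cite{Zelditch} proved this for finite Riemannian covers under a bound on the degrees of the representations, and asked about principal bundles. Schueth~\cite{Schueth} studied left invariant metrics on Lie groups, and Petrecca and R\"oser~\cite{PR} studied homogeneous spaces, where the answer can be negative. More recently, free torus actions were settled by Cianci, Judge, Lin and Sutton~\cite{CJLS}, and finite group actions by Morozov and Shelukhin~\cite{MS}. Brito and Marrocos~\cite{BM} approach principal bundles by varying the connection.

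Our subject is the theorem of Marrocos and Gomes~\cite{MG}, which gives a positive answer on $B\times G/K$ whenever $G/K$ has one invariant metric with irreducible eigenspaces. On a warped product, each eigenvalue $\mu$ of the fiber gives an operator $L^f_\mu$ on the base, see Eq.~\eqref{L}. The work in \cite{MG} lies in finding a warping function $f$ for which these operators have simple and pairwise disjoint spectra. For simplicity of the spectra, they differentiate a second time the identity given by the first variation, and apply Henry's theory of finite rank operators~\cite{Henry} to the resulting singular integral operator. For disjointness, they study the limit sets of a gradient flow, with a separate case for fibers of dimension two.

We replace both arguments by one observation. Dividing $f$ by the constant $\sqrt s$ turns $L^f_\mu$ into $L^f_{\mu s}$. If the single operator $L^f_0$ has simple spectrum, the resulting eigenvalues $\lambda_j(\mu s)$ are pairwise distinct analytic functions of $s$, since the value at $s=0$ determines $j$ and the slope there determines $\mu$. So all but countably many $s>0$ separate them simultaneously, see Theorem~\ref{warped}. The main theorem and its consequences are Theorem~\ref{main} and Corollaries~\ref{residual} and~\ref{bundle}.

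The other ingredients are known, and we include their short proofs. Generic simplicity for a weighted Laplacian appears in Gomes, Marrocos and Mesquita~\cite{GMM}. Our Lemma~\ref{base} obtains it by Albert's argument, and avoids unique continuation as Chatzakou and Helffer~\cite{CH} do. Rescaling a factor is a familiar device for Riemannian products, cf.~\cite{PR,Schueth}. Hillairet and Judge~\cite{HJ} prove simplicity for all but countably many parameters by distinguishing analytic eigenvalue branches. Finally, the idea of joining an arbitrary invariant metric to a warped one by a segment is taken from \cite{MG}.

\section{Warped Products and Analytic Families}

Manifolds are closed and connected, and $2\le k\le\infty$ is fixed. Let $(B,g_B)$ and $(F,g_F)$ be manifolds with $C^k$ metrics, and let $m=\dim F\geq1$. We write $C^k_+(B)$ for the Baire space of positive $C^k$ functions on $B$. For $f\in C^k_+(B)$, the warped product $B\times_fF$ is $B\times F$ with the metric $g_B+f^2g_F$. For $\mu\in\R$ put
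\begin{equation}\label{L}
L^f_\mu\phi=\Delta^B\phi+\frac mf\langle\nabla f,\nabla\phi\rangle-\frac{\mu}{f^2}\phi .
\end{equation}
The operator $-L^f_\mu$ is self-adjoint in $L^2(B,f^m dv_B)$, with domain the Sobolev space $H^2(B)$ and quadratic form $\int_B(|\nabla\phi|^2+\mu f^{-2}\phi^2)f^m\dB$. Its eigenfunctions are of class $C^2$. We denote its eigenvalues, with multiplicity, by
\[
\nu_0(\mu,f)\le\nu_1(\mu,f)\le\cdots,
\]
and those of the operator $-\Delta_g$ of a metric $g$ by $\nu_0(g)\le\nu_1(g)\le\cdots$. By the min--max principle, these numbers are continuous in $f$ and in $g$, respectively.

The Laplacian of $B\times_fF$ is $L^f_0+f^{-2}\Delta^F$. It maps $\phi\psi$ to $(L^f_\mu\phi)\psi$ when $\phi$ is a function on $B$ and $\Delta^F\psi=-\mu\psi$. Products of eigenfunctions of this form are complete in $L^2(B\times_fF)$, so, as in Ejiri~\cite{Ejiri},
\begin{equation}\label{separation}
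\ker(\Delta^{B\times_fF}+\lambda)=\bigoplus_{\mu\in\spec(-\Delta^F)}\ker(L^f_\mu+\lambda)\otimes\ker(\Delta^F+\mu).
\end{equation}

We use the following form of \cite[Chapter~VII, Theorem~3.9]{Kato}.

\begin{theorem}[Rellich--Kato]\label{RK}
Let $X$ be a closed manifold with a positive continuous density, and let $I\subset\R$ be an open interval. Let $t\mapsto A(t)$ be a real analytic map from $I$ to the space of bounded operators $H^2(X)\to L^2(X)$, such that each $A(t)$ is self-adjoint in $L^2(X)$ with domain $H^2(X)$. Then there are countably many pairwise distinct analytic functions $\lambda_j\colon I\to\R$, and nonzero orthogonal projections $P_j(t)$ of constant finite rank, norm continuous in $t$, whose ranges $E_j(t)$ satisfy
\[
L^2(X)=\bigoplus_jE_j(t)\quad\text{and}\quad A(t)=\lambda_j(t)\ \text{ on }E_j(t)\qquad\text{for all }t\in I .
\]
\end{theorem}

In Kato's terminology, $A(t)$ is a self-adjoint holomorphic family of type~(A) with compact resolvent. He provides an analytic orthonormal basis of eigenvectors on all of $I$, and $E_j(t)$ is the span of those which share the eigenvalue function $\lambda_j$. We call the $\lambda_j$ the \emph{branches} of the family, and record two consequences.

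First, two distinct analytic functions on $I$ agree only on a countable set. Hence
\begin{equation}\label{generic}
\text{for all but countably many $t$, the $E_j(t)$ are exactly the eigenspaces of $A(t)$.}
\end{equation}
A symmetry of all the $A(t)$ therefore commutes with $P_j(t)$ for these $t$, and by continuity for every $t$. For our operators this applies to complex conjugation, so from now on all functions and representations are real.

Second, if $0\in I$, then
\begin{equation}\label{derivative}
\lambda_j'(0)=(A'(0)\phi,\phi)\qquad\text{for every unit vector }\phi\in E_j(0).
\end{equation}
To see this, divide the identity
\[
\big((A(t)-A(0))\phi,P_j(t)\phi\big)=\big(\lambda_j(t)-\lambda_j(0)\big)\big(\phi,P_j(t)\phi\big)
\]
by $t$ and let $t\to0$.

\section{Genericity of Warped--Simple Spectra}

Following \cite{MG}, we say that $B\times_fF$ has \emph{warped--simple spectrum} if each of its eigenvalues comes from exactly one of the operators $L^f_\mu$, $\mu\in\spec(-\Delta^F)$, and is simple for that operator. We begin with $\mu=0$.

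\begin{lemma}\label{base}
The functions $f$ for which $L^f_0$ has simple spectrum are dense in $C^k_+(B)$.
\end{lemma}

\begin{proof}
Fix an index $i$. The set of $f$ for which $\nu_i(0,f)$ is simple is open, so by Baire's theorem it suffices to show that it meets every nonempty open set $\mathcal U$. Choose $f\in\mathcal U$ for which the multiplicity $d$ of $\lambda=\nu_i(0,f)$ is least. Write $L=L^f_0$ and $E=\ker(L+\lambda)$.

For a smooth function $r$ on $B$, let $f_t=fe^{2tr/m}$. Then $L_0^{f_t}=L+2t\langle\nabla r,\nabla\,\cdot\,\rangle$, and the product rule gives
\[
A(t):=-e^{tr}L_0^{f_t}e^{-tr}=-L+t\,(Lr)+t^2|\nabla r|^2 ,
\]
where the last two terms act by multiplication. Theorem~\ref{RK} applies to this family in $L^2(B,f^mdv_B)$. For small $t$, exactly $d$ eigenvalues of $A(t)$, counted with multiplicity, lie near $\lambda$. One of them is $\nu_i(0,f_t)$, so by the minimality of $d$ they are all equal. Thus only one branch passes through $\lambda$ at $t=0$. By \eqref{derivative}, the integral $\int_B(Lr)\phi^2f^m\dB$ has the same value for all unit vectors $\phi\in E$.

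Take two unit vectors $\phi_1,\phi_2\in E$ and put $w=\phi_1^2-\phi_2^2$. We have shown that
\[
\int_B\langle\nabla r,\nabla w\rangle f^m\dB=-\int_B(Lr)\,w\,f^m\dB=0\qquad\text{for every smooth }r .
\]
Letting $r\to w$ in $C^1$, we see that $w$ is constant, and $w=0$ because $\int_Bwf^m\dB=0$. So all unit vectors of $E$ have the same square. If $d\ge2$, every point of $B$ is a zero of some unit vector of $E$, and this common square vanishes identically, which is absurd. Hence $d=1$.
\end{proof}

\begin{theorem}\label{warped}
Let $S\subset\R$ be finite or countable. The functions $f$ for which the operators $L^f_\mu$, $\mu\in S$, have simple and pairwise disjoint spectra form a dense $G_\delta$ subset of $C^k_+(B)$. In particular, $B\times_fF$ has warped--simple spectrum for a residual set of $f$.
\end{theorem}

\begin{proof}
The set is defined by the countably many open conditions $\nu_i(\mu,f)\ne\nu_{i'}(\mu',f)$ for $(i,\mu)\neq(i',\mu')$, so it is a $G_\delta$. By Lemma~\ref{base}, it remains to show that its closure contains every $f$ for which $L^f_0$ has simple spectrum.

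For such an $f$, apply Theorem~\ref{RK} in $L^2(B,f^mdv_B)$ to
\[
A(s)=-L^f_s=-L^f_0+sf^{-2},\qquad s\in\R .
\]
Since $A(0)$ has simple spectrum, each $E_j(s)$ is a line and the numbers $\lambda_j(0)$ are distinct. Since $A'(0)=f^{-2}>0$, Eq.~\eqref{derivative} gives $\lambda_j'(0)>0$. Consequently the analytic functions
\[
s\longmapsto\lambda_j(\mu s),
\]
indexed by $j$ and $\mu\in S$, are pairwise distinct: the value $\lambda_j(0)$ at $s=0$ determines $j$, and then the derivative $\mu\lambda_j'(0)$ determines $\mu$. So their values at $s$ are pairwise distinct for all but countably many $s>0$. By \eqref{L},
\[
L_\mu^{f/\sqrt s}=L^f_{\mu s},
\]
so these values list the eigenvalues of the operators $-L_\mu^{f/\sqrt s}$, $\mu\in S$, with multiplicity. Thus $f/\sqrt s$ belongs to our set for values of $s$ arbitrarily close to $1$. For the last assertion, take $S=\spec(-\Delta^F)$.
\end{proof}

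The last assertion is the density theorem \cite[Theorem~3.2]{MG}. The case $S=\{\mu\}$ contains the splitting theorem \cite[Theorem~3.1]{MG}, for every real $\mu$.

\section{Invariant Metrics on $G$--Manifolds}

Let $G$ be a compact Lie group, and let $K$ be a closed subgroup with $\dim G/K\ge1$. The group $G$ acts on $M=B\times G/K$ by $\gamma(x,y)=(x,\gamma y)$. We denote by $\MG$ the space of $G$--invariant $C^k$ metrics on $M$, with the $C^k$ topology. An eigenvalue of an invariant metric is \emph{$G$--simple} if its eigenspace is an irreducible real representation of $G$. The metric is \emph{$G$--simple} if all its eigenvalues are.

\begin{theorem}\label{main}
Suppose that $G/K$ has a $G$--simple metric. Then every nonempty open subset of $\MG$ contains a $G$--simple metric.
\end{theorem}

This contains the main result \cite[Theorem~4.1]{MG}, which asks for $G$--simplicity only of the eigenvalues near a given one.

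\begin{proof}
Let $g_F$ be a $G$--simple metric on $F=G/K$, and fix a smooth metric $g_B$ on $B$. By Theorem~\ref{warped}, there is $f\in C^k_+(B)$ such that $g_1=g_B+f^2g_F$ has warped--simple spectrum. By \eqref{separation}, each eigenspace of $g_1$ is isomorphic, as a representation, to an eigenspace of $g_F$. So $g_1$ is $G$--simple.

Now let $g_0\in\MG$ be arbitrary. The tensors $g_t=(1-t)g_0+tg_1$ belong to $\MG$ for $t$ in an open interval $I\supset[0,1]$. The function $\rho_t=(dv_{g_t}/dv_{g_0})^{1/2}$ is positive, $G$--invariant and of class $C^2$. Multiplication by it is an equivariant isometry from $L^2(M,g_t)$ onto $L^2(M,g_0)$ which preserves $H^2(M)$. Hence the operators
\[
A(t)=-\rho_t\,\Delta_{g_t}\,\rho_t^{-1}
\]
are self-adjoint in $L^2(M,g_0)$ with domain $H^2(M)$, and commute with $G$. Their coefficients are continuous functions which depend analytically on $t$ in the uniform norm, so Theorem~\ref{RK} applies. As noted after \eqref{generic}, all the projections $P_j(t)$ commute with $G$.

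For $t'$ near $t$ we have $\|P_j(t')-P_j(t)\|<1$, so $P_j(t')$ restricts to an equivariant isomorphism $E_j(t)\to E_j(t')$. Since $I$ is connected, $E_j(t)\cong E_j(1)$ for all $t$. But $E_j(1)$ is a nonzero invariant subspace of an irreducible eigenspace of $A(1)$, so it is irreducible. By \eqref{generic}, the metric $g_t$ is therefore $G$--simple for all but countably many $t$, and $g_t\to g_0$ in $\MG$ as $t\to0$.
\end{proof}

\begin{corollary}\label{residual}
If $G/K$ has a $G$--simple metric, then the $G$--simple metrics are residual in $\MG$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, it suffices to show that for each $i$ the condition ``$\nu_i(g)$ is $G$--simple'' is open. Suppose that it holds at $g$, and let $g_\ell\to g$ in $\MG$. Let $V$ and $V_\ell$ be the eigenspaces of $\nu_i(g)$ and $\nu_i(g_\ell)$, and let $P$ be the orthogonal projection of $L^2(M,g)$ onto $V$. It commutes with $G$.

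We claim that $P$ is injective on $V_\ell$ for large $\ell$. Otherwise, along a subsequence, there are $u_\ell\in V_\ell\cap\ker P$ of norm one in $L^2(M,g)$. As $\nu_i(g_\ell)\to\nu_i(g)$, they are bounded in $H^1$, so a further subsequence converges weakly in $H^1$ and strongly in $L^2$. Passing to the limit in the weak eigenvalue equation gives a unit vector in $V\cap\ker P$, which is impossible. Thus $V_\ell$ embeds in the irreducible representation $V$, and is itself irreducible.
\end{proof}

The round sphere $SO(n+1)/SO(n)$ satisfies the hypothesis. So does the group $G$ itself whenever it has a $G$--simple left invariant metric. Schueth~\cite{Schueth} gave an algebraic criterion for this, and verified it, for instance, for products of copies of $SU(2)$ with a torus. Taking $K$ trivial, and using inversion in $G$ to exchange right and left translations, we recover the partial answer to Zelditch's question given in \cite{MG}.

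\begin{corollary}\label{bundle}
Let $G$ be a compact connected Lie group of positive dimension which has a $G$--simple left invariant metric. On any trivial principal $G$--bundle over $B$, the $G$--simple metrics are residual among the invariant $C^k$ metrics.
\end{corollary}

\end{document}
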